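\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\cn}{div}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xT}{\mathbf{T}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\mez}{\frac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Pressure coordinates and the Hele-Shaw equation]
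{Pressure coordinates, monotonicity and the Cauchy problem for the Hele-Shaw equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alazard, Meunier and Smets that the Hele-Shaw
equation is well-posed in $H^s(\xT^n)$ for every $s>1+n/2$, with solutions that are smooth
for positive times. When the pressure is used as the vertical coordinate, the equation is
governed by one explicit monotone vector field on a half-space of $\xR^{n+1}$. Monotonicity
gives uniqueness and, through a nonlinear G{\aa}rding inequality, all the Sobolev estimates.
No paradifferential calculus, shape derivative, layer potential or semigroup theory is
needed. The same formulation gives the maximum principle for the first derivatives and the
decay of the inverse of the Rayleigh--Taylor coefficient.
\end{abstract}

\maketitle

\section{Introduction}

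Let an incompressible liquid occupy at time $t$ the region
$$
\Omega(t)=\{(x,y)\in\xT^n\times\xR\,;\ y<h(t,x)\},
$$
bounded above by the free surface $\Sigma(t)=\{y=h(t,x)\}$. With gravity normalized to $1$,
Darcy's law says that the velocity is $-\nabla_{x,y}\phi$, where $\phi=P+y$ and $P$ is the
pressure. The pressure is zero on $\Sigma$, so $\phi$ is the bounded solution of
\begin{equation}\label{phi}
\Delta_{x,y}\phi=0\quad\text{in }\Omega,\qquad \phi|_{y=h}=h.
\end{equation}
The surface moves with the liquid. This is the Hele-Shaw equation
\begin{equation}\label{HS}
\partial_t h+\cN(h)=0,\qquad
\cN(h)=G(h)h=(\partial_y\phi-\nabla h\cdot\nabla\phi)|_{y=h},
\end{equation}
where $\nabla=\nabla_x$ and $G(h)$ is the Dirichlet to Neumann operator.

Strong solutions have been constructed by several methods. Among them are maximal regularity
(Escher and Simonett~\cite{ES}) and energy estimates in a fixed domain (Antontsev,
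Gon\c{c}alves and Meirmanov~\cite{AGM}; Cheng, Granero-Belinch\'on and Shkoller~\cite{CGS}).
The whole subcritical range $s>1+n/2$ was reached with paradifferential calculus by Alazard,
Meunier and Smets~\cite{AMS} and by Nguyen and Pausader~\cite{NP}; see the
survey~\cite{A}. For the two-phase problem, Matioc and Prokert~\cite{MP} cover this range by
layer potentials and analytic semigroups. Using an obstacle problem, Alazard and
Koch~\cite{AK} proved that solutions on $\xR^n$ are global, a question which we do not
address.

The paradifferential proofs study the linear operator $G(h)$ for a rough surface $h$. Here we
study only the nonlinear map $\cN$, which turns out to be a simpler object. We represent it
by one integral identity, from which we draw consequences of two kinds.
\begin{enumerate}
\item \textbf{The Cauchy problem.} We prove existence, uniqueness and smoothing in
$H^s(\xT^n)$, for all $n\ge1$ and all real $s>1+n/2$.
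\item \textbf{Lyapunov functionals.} We recover the two other theorems stated in
\cite[Section~2]{AMS}, which concern the first derivatives of $h$ and the Rayleigh--Taylor
coefficient.
\end{enumerate}

\section{Main results}

\subsection{Cauchy problem}
Our main purpose is to prove the following result, which is \cite[Theorem~2.1]{AMS}.

\begin{theo}\label{T:Cauchy}
Let $n\ge1$, $s>1+n/2$ and $R>0$. There is $T=T(n,s,R)>0$ such that, whenever
$\|h_0\|_{H^s(\xT^n)}\le R$, equation~\eqref{HS} has exactly one solution
\begin{equation}\label{class}
h\in C^0([0,T];H^s(\xT^n))\cap C^1([0,T];H^{s-1}(\xT^n))\cap L^2([0,T];H^{s+\mez}(\xT^n))
\end{equation}
with $h(0)=h_0$. This solution is $C^\infty$ on $(0,T]\times\xT^n$.
\end{theo}

Continuous dependence in $H^s$ also follows, see Remark~\ref{R:flow}.

\begin{defi}
A solution of~\eqref{HS} on $[0,T]$ is called regular if it satisfies~\eqref{class} for some
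$s>1+n/2$ and is smooth for $t>0$.
\end{defi}

\subsection{Maximum principles and Lyapunov functionals}
The Rayleigh--Taylor coefficient is $a=-\partial_yP|_{y=h}=1-\partial_y\phi|_{y=h}$. It is
positive (Lemma~\ref{L:Hopf}). The next statement contains Theorems~2.11 and~2.12
of~\cite{AMS}.

\begin{theo}\label{T:Lyap}
Along any regular solution, the following functions of time are non-increasing:

$i)$ $\sup_x\partial h$, for $\partial\in\{\partial_t,\partial_{x_1},\dots,\partial_{x_n}\}$;

$ii)$ $\int_{\xT^n}a^{-p}\dd x$ for any real $p\ge1$, and $\sup_x a^{-1}$.
\end{theo}

\subsection{A monotone formulation}
Take $z=-P$ as the vertical coordinate and write $\phi(x,y)=u(x,z)$. The liquid then fills
the fixed domain $S=\xT^n\times(-\infty,0)$. With $D=(\nabla,\partial_z)$, we shall see
that~\eqref{HS} becomes
\begin{equation}\label{system}
\cn A(Du)=0\quad\text{in }S,\qquad \partial_tu+A_{n+1}(Du)=0\quad\text{on }\{z=0\},
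\end{equation}
where $u|_{z=0}=h$ and
\begin{equation}\label{A}
A(w,q)=\Big(w,\ \frac{q-|w|^2}{1+q}\Big),\qquad w\in\xR^n,\quad q>-1.
\end{equation}
The field $A$ is monotone, and $h$ no longer appears in the coefficients. Testing with the
difference of two solutions therefore gives uniqueness, and testing with $(I-\Delta_x)^su$
gives the parabolic $H^s$ estimate.

These two tests replace the main steps of the earlier proofs. In~\cite{AMS}, those steps are
the derivation of evolution equations for the traces of $\nabla_{x,y}\phi$, and the
paralinearization of $G(h)$ and the parabolic estimates imported from~\cite{ABZ}.
In~\cite{NP}, which also allows bottoms and two fluids, they are refined paralinearization
and contraction estimates for $G(h)$. The only results we quote are textbook ones: linear
elliptic theory and Moser's inequalities.

The change of variables itself is classical. It is the partial hodograph, or von Mises,
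transform (see Kinderlehrer and Nirenberg~\cite{KN}). The closest precedent is~\cite{AGM},
where classical Hele-Shaw solutions are obtained as limits of solutions to Stefan problems
through energy estimates in these variables. The fact that the flow contracts $L^p$
distances is also known~\cite{AK}. Our contribution is to derive the whole subcritical
theory from the pointwise monotonicity of~\eqref{A}. Other borrowed arguments are credited
where they occur.

\subsection{Organisation of the paper}
Section~\ref{S:classical} collects the classical tools, and Section~\ref{S:identity} proves
the basic identity. Theorem~\ref{T:Lyap} is proved in Section~\ref{S:Lyap}.
Theorem~\ref{T:Cauchy} is proved in Section~\ref{S:Cauchy}, which does not depend on
Section~\ref{S:Lyap}.

\section{Classical tools}\label{S:classical}

We take $\xT^n=(\xR/2\pi\xZ)^n$; other periods only change the constants. Let
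$\Lambda=(I-\Delta_x)^{1/2}$, with symbol $\jb{k}=(1+|k|^2)^{1/2}$, and set
$$
(f,g)_r=\int_{\xT^n}\Lambda^rf\cdot\Lambda^rg\dd x,\qquad \|f\|_r^2=(f,f)_r,\qquad
\|F\|_{L^2H^r}^2=\int_{-\infty}^0\|F(\cdot,z)\|_r^2\dd z.
$$
Fix $0<\alpha<\min\{1,s-1-n/2\}$, so that $H^s\subset C^{1,\alpha}$. Let $\cB_M$ be the
closed ball of radius $M$ in $C^{1,\alpha}(\xT^n)$. Unless otherwise stated, the positive
constants $c,C$ depend only on $n,\alpha,M$ and the Sobolev indices.

\subsection{Moser's inequalities}
Let $r>0$, and let $F$ be smooth near a compact set $\cK\subset\xR^m$ containing $0$. For
smooth functions $f,g$ and $U\colon\xT^n\to\cK$,
\begin{equation}\label{Moser}
\begin{aligned}
\|fg\|_r&\le C\big(\|f\|_{L^\infty}\|g\|_r+\|g\|_{L^\infty}\|f\|_r\big),\\
\|F(U)-F(0)\|_r&\le C_{F,\cK}\|U\|_r.
\end{aligned}
\end{equation}
See \cite[Chapter~II.A]{AG} or \cite[Chapter~13, \S10]{Taylor}.

\subsection{The Dirichlet problem}\label{S:Dirichlet}
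We use three standard facts.

\smallskip
(a) \emph{Maximum principle.} A bounded superharmonic function in $\Omega$, continuous on
$\overline\Omega$ and nonnegative on $\Sigma$, is nonnegative. (Add $\eps(\max h-y)$ to
reduce to a bounded domain.)

\smallskip
(b) \emph{Schauder estimate.} For $h\in\cB_M$, problem~\eqref{phi} has a unique bounded
solution. It satisfies $|\phi|\le M$ and $\|\phi\|_{C^{1,\alpha}(\overline\Omega)}\le C$,
and it is smooth on $\overline\Omega$ if $h$ is smooth \cite[\S8.11 and \S6.4]{GT}. A Fourier
expansion in $\{y<-M\}$ shows that $\phi$ minus a constant decays exponentially as
$y\to-\infty$, with all its derivatives. In particular $\phi$ is also the solution of finite
energy.

\smallskip
(c) \emph{Dependence on a parameter.} Let $I$ be an interval and $0\le k\le\infty$. If
$h\in C^k(I;C^\infty(\xT^n))$, then $\varphi(t,x,z)=\phi(t,x,z+h(t,x))$ satisfies
$D\varphi\in C^k(I;H^m(S))$ for all integers $m\ge0$. Consequently
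$\cN(h)\in C^k(I;C^\infty(\xT^n))$.

To see this, note that $\varphi$ solves $L_t\varphi:=\cn(B_tD\varphi)=0$, where $B_t$ is the
matrix of the quadratic form $|\xi-\eta\nabla h|^2+\eta^2$. By the Lax--Milgram lemma and
elliptic regularity for smooth coefficients, $L_t$ is an isomorphism from
$\{\psi\,;\,D\psi\in H^m(S),\ \psi|_{z=0}=0\}$ onto $\cn H^m(S)$. It is $C^k$ in $t$, hence
so is its inverse, and $\varphi=e^zh-L_t^{-1}\big(\cn(B_tD(e^zh))\big)$.

\subsection{Positivity of the Rayleigh--Taylor coefficient}
We need the Hopf--Zaremba lemma with a constant that is uniform on $\cB_M$. We include the
classical barrier argument; see~\cite{AN} for its history.

\begin{lemm}\label{L:Hopf}
If $h\in\cB_M$, then $1-\partial_y\phi\ge c$ in $\overline\Omega$.
\end{lemm}
\begin{proof}
By (a), it is enough to prove this on $\Sigma$. The harmonic function $P=\phi-y$ vanishes on
$\Sigma$ and is at least $1$ for $y\le-M-1$. It is thus positive, and Harnack's inequality
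along vertical segments gives $P\ge c_d>0$ wherever $h(x)-y\ge d>0$.

Lift $\Omega$ to $\xR^{n+1}$ and move the origin to a given point of $\Sigma$. Put $X=(x,y)$
and $\ell(X)=\nabla h(0)\cdot x-y$, so that $h(x)-y\ge\ell-M|X|^{1+\alpha}$. With
$K=4M(n+\alpha)/\alpha$, define
$$
O=\{|X|<\rho,\ \ell>2M|X|^{1+\alpha}\}\subset\Omega,\qquad
b=\ell+K\ell^{1+\alpha}-4M|X|^{1+\alpha},
$$
where $\rho=\rho(n,\alpha,M)$ is so small that $K\ell^\alpha\le1$ in $O$. Since
$0<\ell\le|\nabla_X\ell|\,|X|$ in $O$ and $|\nabla_X\ell|\ge1$,
$$
\Delta_X b=K\alpha(1+\alpha)\big(|\nabla_X\ell|^2\ell^{\alpha-1}-|X|^{\alpha-1}\big)\ge0
\quad\text{in }O.
$$
On the part of $\partial O$ where $\ell=2M|X|^{1+\alpha}$, we have $b\le0\le P$. On the rest,
$h(x)-y\ge M\rho^{1+\alpha}$, so $P\ge c$ while $b\le C$. Hence $P\ge cb$ in $O$. Taking
$X=(0,-\tau)$ and letting $\tau\downarrow0$ gives $-\partial_yP(0)\ge c$.
\end{proof}

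\section{The pressure as a coordinate}\label{S:identity}

Time plays no role in this section. Let $h\in\cB_M$. By Lemma~\ref{L:Hopf}, the map
$$
(x,y)\mapsto(x,z)=(x,y-\phi(x,y))
$$
is a $C^1$ diffeomorphism from $\overline\Omega$ onto $\overline S$, bi-Lipschitz with
constant $C$. Define $u$ by $u(x,z)=\phi(x,y)$. Then $u(x,z)=\phi(x,z+u(x,z))$, so that
\begin{equation}\label{Du}
u|_{z=0}=h,\qquad Du=\frac{\nabla_{x,y}\phi}{1-\partial_y\phi},\qquad
1+\partial_zu=\frac1{1-\partial_y\phi}.
\end{equation}
By (b) and Lemma~\ref{L:Hopf}, there is a compact convex set $\cK\subset\{(w,q)\,;\,q>-1\}$,
containing $0$ and independent of $h\in\cB_M$, such that
\begin{equation}\label{K}
Du(\overline S)\subset\cK,\qquad \|Du\|_{C^\alpha(\overline S)}\le C.
\end{equation}
Moreover $Du$, and $u$ minus a constant, decay exponentially as $z\to-\infty$. If $h$ is
smooth, then $u$ is smooth on $\overline S$ and all its derivatives decay exponentially.

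\begin{prop}\label{P:identity}
For every $\psi\in\xR+H^1(S)$,
\begin{equation}\label{identity}
\int_{\xT^n}\cN(h)\,\psi|_{z=0}\dd x=\iint_SA(Du)\cdot D\psi\dd z\dd x.
\end{equation}
Furthermore, there is $c_0=c_0(\cK)>0$ such that, for $U,U_1,U_2\in\cK$ and $Y\in\xR^{n+1}$,
\begin{equation}\label{mono}
A'(U)Y\cdot Y\ge c_0|Y|^2,\qquad
\big(A(U_1)-A(U_2)\big)\cdot(U_1-U_2)\ge c_0|U_1-U_2|^2.
\end{equation}
\end{prop}
\begin{proof}
By density, we may assume that $\psi$ is $C^1$ and is constant for large $-z$. Set
$\Psi(x,y)=\psi(x,y-\phi(x,y))$. By Green's formula, the left-hand side of~\eqref{identity}
equals $\iint_\Omega\nabla_{x,y}\phi\cdot\nabla_{x,y}\Psi\dd y\dd x$. By~\eqref{Du},
$$
\nabla_{x,y}\phi\dd y=Du\dd z,\qquad
\nabla_{x,y}\Psi=D\psi-\frac{Du}{1+\partial_zu}\,\partial_z\psi.
$$
The integrand therefore becomes
$$
Du\cdot D\psi-\frac{|Du|^2}{1+\partial_zu}\,\partial_z\psi=A(Du)\cdot D\psi.
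$$
Next, the last component of $A$ is $1-(1+|w|^2)/(1+q)$. So, for $Y=(\xi,\eta)$,
$$
A'(w,q)Y\cdot Y=|\xi|^2-\frac{2\eta\,w\cdot\xi}{1+q}+\frac{(1+|w|^2)\eta^2}{(1+q)^2}
=\Big|\xi-\frac{\eta w}{1+q}\Big|^2+\frac{\eta^2}{(1+q)^2}.
$$
This form is positive definite, which gives the first inequality in~\eqref{mono} by
compactness. The second follows by integrating along the segment $[U_1,U_2]\subset\cK$.
\end{proof}

To pass from $S$ to its boundary, we use the following observation. If
$\int g\,\psi|_{z=0}=\iint F\cdot D\psi$ for all $\psi\in H^1(S)$, then
\begin{equation}\label{dual}
\|g\|_{r-\mez}\le\|F\|_{L^2H^r}\qquad(r\ge0).
\end{equation}
Indeed, take $\psi=e^{z\Lambda}f$ with $f$ a trigonometric polynomial. Parseval's identity
gives $\|D\psi\|_{L^2H^{-r}}\le\|f\|_{\mez-r}$, and \eqref{dual} follows by duality.

\begin{coro}\label{C:diff}
Let $h_1,h_2\in\cB_M$, with associated functions $u_1,u_2$. For any convex
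$\Phi\in C^2(\xR)$,
\begin{equation}\label{accretive}
\int_{\xT^n}\big(\cN(h_1)-\cN(h_2)\big)\,\Phi'(h_1-h_2)\dd x\ge0.
\end{equation}
In addition,
\begin{equation}\label{Lip}
\|\cN(h_1)-\cN(h_2)\|_{-\mez}+\|D(u_1-u_2)\|_{L^2(S)}\le C\|h_1-h_2\|_{\mez}.
\end{equation}
\end{coro}
\begin{proof}
Subtract the identities~\eqref{identity} for $h_1$ and $h_2$. In view of~\eqref{mono}, the
choice $\psi=\Phi'(u_1-u_2)$ gives~\eqref{accretive}. Now put $g=\cN(h_1)-\cN(h_2)$.
Using~\eqref{dual}, and then the choice $\psi=u_1-u_2$, we get
$$
c\|g\|_{-\mez}^2\le c_0\|D(u_1-u_2)\|_{L^2(S)}^2\le(g,h_1-h_2)_0
\le\|g\|_{-\mez}\|h_1-h_2\|_{\mez},
$$
which implies~\eqref{Lip}.
\end{proof}

\section{Maximum principles and Lyapunov functionals}\label{S:Lyap}

We now prove Theorem~\ref{T:Lyap}. Note that a regular solution is $C^1$ on
$[0,T]\times\xT^n$.

\subsection{The first derivatives}
By~\eqref{accretive}, $\int\Phi(h_1-h_2)\dd x$ is non-increasing for any two solutions and
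any convex $\Phi\in C^2(\xR)$. Take $h_2=h$, let $h_1$ be its translate by $\eps>0$ in the
direction of $\partial$, and replace $\Phi$ by $\Phi(\cdot/\eps)$. Letting $\eps\to0$ shows
that $\int\Phi(\partial h)\dd x$ is non-increasing. Statement $i)$ follows by choosing
$\Phi(\tau)=\max\{\tau-m,0\}^3$ with $m\in\xR$.

\subsection{The inverse of the Rayleigh--Taylor coefficient}
Let $t>0$. By (c), $\phi$ and $u$ are smooth in all variables up to the boundary, and
\eqref{identity} yields~\eqref{system}. From $u=\phi(t,x,z+u)$ and~\eqref{Du} we find
$$
\partial_tu+A_{n+1}(Du)=\frac{\Theta}{1-\partial_y\phi},\qquad
\Theta=\partial_t\phi+\partial_y\phi-|\nabla_{x,y}\phi|^2.
$$
The function $\Theta$ is superharmonic, and it vanishes on $\Sigma$ by~\eqref{system}. It is
also bounded: for $\partial_t\phi$, apply (a) to the time increments of $\phi$ below a fixed
horizontal plane. Hence $\Theta\ge0$. This is the version with gravity of the well-known
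inequality $\partial_tP\ge|\nabla_{x,y}P|^2$ for Hele-Shaw flows (see for
instance~\cite{CKM}), and it replaces the convexity inequality used in~\cite{AMS}.

Thus $\partial_tu+A_{n+1}(Du)$ is nonnegative in $S$ and zero at $z=0$, so its
$z$-derivative is nonpositive at $z=0$. Setting $\zeta=1+\partial_zu$ and
differentiating~\eqref{system} in $z$, we obtain
$$
\cn\big(A'(Du)D\zeta\big)=0\quad\text{in }S,\qquad
\partial_t\zeta+\big(A'(Du)D\zeta\big)_{n+1}\le0\quad\text{on }\{z=0\}.
$$
By~\eqref{Du}, $\zeta|_{z=0}=1/a$. Multiplying by $p\zeta^{p-1}$ and integrating by parts,
we conclude that
$$
\ddt\int_{\xT^n}\frac{\mathrm{d}x}{a^p}
\le-p(p-1)\iint_S\zeta^{p-2}A'(Du)D\zeta\cdot D\zeta\dd z\dd x\le0.
$$
The decay extends to $t=0$ because $a=(1+\partial_th)/(1+|\nabla h|^2)$ is continuous and
positive on $[0,T]\times\xT^n$. Letting $p\to\infty$ in $\|1/a\|_{L^p}$ completes the proof
of~$ii)$.

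\section{On the Cauchy problem}\label{S:Cauchy}

\subsection{A nonlinear G{\aa}rding inequality}
The pointwise monotonicity of $A$ persists in $H^r$, up to a lower order term. As in Bony's
paralinearization~\cite{Bony}, the idea is to linearize around the low frequencies, but here
a single mollification is enough.

\begin{lemm}\label{L:Garding}
Let $r\ge1$, and let $U\colon\xT^n\to\cK$ be smooth with $\|U\|_{C^\alpha}\le L$. Then
$$
(A(U),U)_r\ge\frac{c_0}2\|U\|_r^2-C\|U\|_0^2,
$$
where $C$ depends only on $n,r,\alpha,\cK$ and $L$.
\end{lemm}
\begin{proof}
Let $\bar U$ be the convolution of $U$ with a nonnegative mollifier at scale $\delta\le1$,
and let $W=U-\bar U$. By convexity $\bar U$ takes its values in $\cK$, and
$$
\|W\|_{L^\infty}\le L\delta^\alpha,\qquad\|\bar U\|_r\le\|U\|_r,\qquad
\|\bar U\|_r\le C_\delta\|U\|_0,\qquad\|\bar U\|_{C^m}\le C_{\delta,m}.
$$
Taylor's formula reads
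$$
A(U)=A'(\bar U)U+\big(A(\bar U)-A'(\bar U)\bar U\big)+Q(U,\bar U)[W,W],
$$
where $Q(U,\bar U)=\int_0^1(1-\theta)A''(\theta U+(1-\theta)\bar U)\dd\theta$ is smooth near
$\cK\times\cK$. Since $A(0)=0$, Moser's inequalities~\eqref{Moser} bound the last two terms:
\begin{align*}
\|A(\bar U)-A'(\bar U)\bar U\|_r&\le C\|\bar U\|_r\le C_\delta\|U\|_0,\\
\|Q(U,\bar U)[W,W]\|_r&\le C\|W\|_{L^\infty}\|W\|_r+C\|W\|_{L^\infty}^2\|U\|_r
\le C\delta^\alpha\|U\|_r,
\end{align*}
with $C$ independent of $\delta$. In the first term, the matrix $B=A'(\bar U)$ satisfies
$\|B\|_{C^m}\le C_{\delta,m}$ for all $m$. Since
$|\jb{k}^r-\jb{l}^r|\le C\jb{k-l}^r\jb{l}^{r-1}$, Young's convolution inequality gives
$$
\|\Lambda^r(BU)-B\Lambda^rU\|_0\le C\Big(\sum_k\jb{k}^r|\widehat B(k)|\Big)\|U\|_{r-1}
\le C_\delta\|U\|_{r-1}.
$$
Finally, $B\Lambda^rU\cdot\Lambda^rU\ge c_0|\Lambda^rU|^2$ by~\eqref{mono}. Altogether,
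$$
(A(U),U)_r\ge(c_0-C\delta^\alpha)\|U\|_r^2-C_\delta\|U\|_{r-1}\|U\|_r.
$$
Fix $\delta$ so that $C\delta^\alpha\le c_0/4$, and conclude with
$\|U\|_{r-1}\|U\|_r\le\eps\|U\|_r^2+C_\eps\|U\|_0^2$.
\end{proof}

\subsection{Sobolev estimates for $\cN$}

\begin{prop}\label{P:main}
Let $r\ge1$. For every smooth $h\in\cB_M$,
\begin{align}
(\cN(h),h)_r&\ge c\|h\|_{r+\mez}^2-C\|h\|_{\mez}^2,\label{coercive}\\
\|\cN(h)\|_{r-\mez}&\le C\|h\|_{r+\mez}.\label{tame}
\end{align}
\end{prop}
\begin{proof}
Take $\psi=\Lambda^{2r}u$ in~\eqref{identity}. By~\eqref{K}, Lemma~\ref{L:Garding} applies to
$Du(\cdot,z)$ uniformly in $z$. Also $\|Du\|_{L^2(S)}\le C\|h\|_{\mez}$, by~\eqref{Lip} with
$h_2=0$. Hence
\begin{equation}\label{bulk}
(\cN(h),h)_r=\int_{-\infty}^0(A(Du),Du)_r\dd z
\ge\frac{c_0}2\|Du\|_{L^2H^r}^2-C\|h\|_{\mez}^2.
\end{equation}
For $k\ne0$, integrating $\partial_z|\widehat u(k,z)|^2$ gives
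$|k|\,|\widehat h(k)|^2\le\int_{-\infty}^0|\widehat{Du}(k,z)|^2\dd z$. Therefore
$\|h\|_{r+\mez}\le C\|Du\|_{L^2H^r}+\|h\|_0$, and \eqref{coercive} follows.

On the other hand, \eqref{dual} and~\eqref{Moser} give
$\|\cN(h)\|_{r-\mez}\le\|A(Du)\|_{L^2H^r}\le C\|Du\|_{L^2H^r}$. So, by~\eqref{bulk},
$$
c\|\cN(h)\|_{r-\mez}^2\le\|\cN(h)\|_{r-\mez}\|h\|_{r+\mez}+C\|h\|_{\mez}^2,
$$
which implies~\eqref{tame}.
\end{proof}

Let $\Pi_N$ be the projection onto the Fourier modes $\jb{k}\le N$. The next corollary is
needed only for the continuity of $\partial_th$ at $t=0$. Its proof is the usual nonlinear
interpolation argument, see~\cite{Tartar,BS,ABITZ}.

\begin{coro}\label{C:cont}
The map $\cN$ is continuous from $H^s(\xT^n)$ to $H^{s-1}(\xT^n)$.
\end{coro}
\begin{proof}
Let $h$ range over a compact subset of $H^s$. Then all the functions $h$ and $\Pi_Nh$ lie in
one ball $\cB_M$. We estimate $\cN(h)-\cN(\Pi_Nh)$ by~\eqref{Lip}, and $\cN(\Pi_Nh)$
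by~\eqref{tame} with $r=s+\mez$. Since $2s-1\ge2$,
\begin{align*}
\|(\Pi_{2N}-\Pi_N)\cN(h)\|_{s-1}^2
&\le CN^{2s-1}\|h-\Pi_Nh\|_{\mez}^2+CN^{-2}\|\Pi_Nh\|_{s+1}^2\\
&\le C\sum_k\min\Big\{\frac N{\jb{k}},\frac{\jb{k}}N\Big\}^2\jb{k}^{2s}|\widehat h(k)|^2.
\end{align*}
Adding these bounds for $N,2N,4N,\dots$ gives
$$
\|(I-\Pi_N)\cN(h)\|_{s-1}^2
\le C\sum_k\min\Big\{1,\frac{\jb{k}}N\Big\}^2\jb{k}^{2s}|\widehat h(k)|^2.
$$
The right-hand side tends to $0$ as $N\to\infty$, uniformly on the compact set. Each
$\Pi_N\cN$ is continuous by~\eqref{Lip}. So $\cN$ is continuous on compact sets, and hence
continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Cauchy}}

\emph{Step 1: uniqueness.} If $h_1,h_2$ are solutions in the class~\eqref{class}, then
\eqref{accretive} with $\Phi(\tau)=\tau^2$ gives $\ddt\|h_1-h_2\|_0^2\le0$.

\smallskip
\emph{Step 2: Galerkin approximation.} Choose $M$ so that $\cB_M$ contains the ball
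$\{\|f\|_s^2\le R^2+2\}$. On the finite-dimensional range of $\Pi_N$, consider the ordinary
differential equation
$$
\partial_th_N+\Pi_N\cN(h_N)=0,\qquad h_N(0)=\Pi_Nh_0.
$$
Its vector field is locally Lipschitz by~\eqref{Lip}. As long as $\|h_N\|_s^2\le R^2+2$,
inequality~\eqref{coercive} gives, for every $r\ge1$,
\begin{equation}\label{energy}
\ddt\|h_N\|_r^2+c_r\|h_N\|_{r+\mez}^2\le C_r,
\end{equation}
with constants depending only on $n,s,R,r$. Set $T=1/C_s$. By~\eqref{energy} with $r=s$ and a
continuity argument, $h_N$ exists on $[0,T]$ and satisfies there
\begin{equation}\label{bound}
\|h_N(t)\|_s^2+c_s\int_0^t\|h_N\|_{s+\mez}^2\dd t'\le\|h_0\|_s^2+C_st\le R^2+1.
\end{equation}
In particular, \eqref{energy} holds on $[0,T]$ for all $r\ge1$. Put
$E(t)=t^{2r}\|h_N(t)\|_r^2$. The interpolation inequality
$\|f\|_r^{2+1/r}\le\|f\|_0^{1/r}\|f\|_{r+\mez}^2$ and~\eqref{energy} give
$$
\ddt(tE)\le(2r+1)E-c_r'E^{1+\frac1{2r}}+C_rT^{2r+1}\le C_r'.
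$$
Integrating from $0$, we obtain
\begin{equation}\label{smoothing}
\|h_N(t)\|_r^2\le C_r'\,t^{-2r}\qquad(0<t\le T,\ r\ge1).
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.} The sequence $h_N$ is bounded in $C^0([0,T];H^s)$, and
$\partial_th_N$ is bounded in $C^0([0,T];H^{-\mez})$ by~\eqref{Lip}. By Ascoli's theorem and
interpolation, a subsequence converges in $C^0([0,T];H^{\mez})$ to some $h$. By Fatou's
lemma, $h$ satisfies~\eqref{bound} and~\eqref{smoothing}. Thus $h(t)\in\cB_M$ for all $t$,
and $h\in L^2([0,T];H^{s+\mez})$. By~\eqref{Lip} again, $\Pi_N\cN(h_N)\to\cN(h)$ in
$C^0([0,T];H^{-\mez})$, so that
\begin{equation}\label{integral}
h(t)=h_0-\int_0^t\cN(h(t'))\dd t'.
\end{equation}

\smallskip
\emph{Step 4: regularity.} By~\eqref{smoothing} and interpolation, $h$ is continuous from
$(0,T]$ to every $H^r$. As $t\to0$, $h(t)$ converges weakly to $h_0$ in $H^s$, and
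$\limsup\|h(t)\|_s\le\|h_0\|_s$ by~\eqref{bound}. The convergence is therefore strong, and
$h\in C^0([0,T];H^s)$. Corollary~\ref{C:cont} and~\eqref{integral} now show that $h$ belongs
to $C^1([0,T];H^{s-1})$ and solves~\eqref{HS}.

Finally, if $h\in C^k((0,T];C^\infty(\xT^n))$, then $\partial_th=-\cN(h)$ belongs to the same
space, by (c) in \S\ref{S:Dirichlet}. Starting from $k=0$, we conclude by induction that
$h\in C^\infty((0,T]\times\xT^n)$. \qed

\begin{rema}\label{R:flow}
The map $h_0\mapsto h$ is continuous from $\{\|h_0\|_s\le R\}$ to $C^0([0,T];H^s)$. It
suffices to show that $h^j(t_j)\to h(t)$ in $H^s$ whenever $h_0^j\to h_0$ in $H^s$ and
$t_j\to t$. Step~1 gives convergence in $L^2$. If $t>0$, we interpolate
with~\eqref{smoothing}. If $t=0$, then $\limsup\|h^j(t_j)\|_s\le\|h_0\|_s$ by~\eqref{bound},
and we conclude as in Step~4.
\end{rema}

\end{document}
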